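\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Sharp Lech Inequality for Gorenstein Ideals}
\author{Claude}
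\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the constant in Lech's inequality between multiplicity and colength can be halved for Gorenstein ideals, in every local ring of dimension at least two that contains a field. The new constant is optimal. For regular rings containing a field we find the optimal constant for each Cohen--Macaulay type. As applications we bound the lengths of Gorenstein covers and the multiplicities of links of Gorenstein ideals.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the numerical restrictions that self-duality puts on a Gorenstein ideal. In codimensions two and three such restrictions can be read from the structure theorems of Serre and of Buchsbaum and Eisenbud \cite{BE}. In codimension four, self-duality gives the spinor structures of Reid \cite{Re} and of Celikbas, Laxmi and Weyman \cite{CLW}, but these do not parametrize the ideals. We do not prove a structure theorem. We show that a sharp inequality which follows from the two classical ones holds in every higher codimension, and over singular rings as well.

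Let $(R,\m)$ be a Noetherian local ring of dimension $n$ and let $I$ be an $\m$-primary ideal. Lech \cite{Le} proved that
\begin{equation}\label{eq:lech}
e(I)\le n!\,e(R)\,\ell(R/I).
\end{equation}
Our main result (see Theorem~\ref{thm:main}) implies that, if $R$ contains a field, $n\ge 2$, and $R/I$ is Gorenstein, then
\begin{equation}\label{eq:half}
e(I)\le \frac{n!}{2}\,e(R)\,\ell(R/I).
\end{equation}
The ring $R$ need not be Cohen--Macaulay or reduced, and $I$ need not have finite projective dimension. The constant is optimal for every $n$ and every value of $e(R)$; see Examples~\ref{ex:compressed} and~\ref{ex:singular}. The theorem itself applies to arbitrary $\m$-primary ideals $I$ and $J$. It bounds the image of any map from the canonical module of $R/J$ to $R/I$ by the amounts by which \eqref{eq:lech} fails to be an equality for $I$ and $J$.

For regular rings containing a field we interpolate between \eqref{eq:half} and \eqref{eq:lech}. If $R/I$ has type $t$, then
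\begin{equation}\label{eq:type}
e(I)\le \frac{n!}{1+t^{-1/(n-1)}}\,\ell(R/I),
\end{equation}
and this constant is optimal for every $n\ge2$ and $t\ge1$; see Theorem~\ref{thm:type}.

Lech's inequality has been refined in several other directions. Huneke, Smirnov and Validashti \cite{HSV} study correction terms of lower order. The papers \cite{HMQS,MS,CL} lower the factor $e(R)$, either uniformly or for ideals of large colength. The closest earlier result is due to Hanes \cite{Ha}, who used Frobenius powers to lower the factor $n!$ in terms of the number of generators of $I$; see also \cite{MS}. His constant tends to $n!$ as the number of generators grows, so it does not give \eqref{eq:half}. For homogeneous Gorenstein ideals, a factor two already appears in the lower bound for the colength in terms of the initial degree $a$; see \cite{Sc}. However, $e(I)$ can be much larger than $a^n$. Lech's conjecture on flat extensions, proved in the recent preprint \cite{OAI}, is a different statement and is not used here.

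The idea of the proof is related to doubling. An Artinian ring $B$ can be doubled to the Gorenstein ring $B\ltimes\omega_B$, which has twice its length. Conversely, a Gorenstein ring $A$ mapping onto $B$ contains $\omega_B$, and $\ell(A)\ge 2\ell(B)$ if the composite $\omega_B\to A\to B$ vanishes. This composite was studied by Teter \cite{Te}, Huneke and Vraciu \cite{HV}, and Ananthnarayan \cite{An}. We pull $R/I$ back along the Frobenius of a Noether normalization, which preserves self-duality. We then construct a large quotient $B$ for which the composite is asymptotically negligible.

Here is the plan. Section~\ref{sec:mult} collects facts about multiplicities and the reduction to prime characteristic. Section~\ref{sec:res} uses free resolutions to bound maps out of canonical modules. We prove the main theorem in Section~\ref{sec:main} and inequality \eqref{eq:type} in Section~\ref{sec:type}. Section~\ref{sec:ex} gives the examples showing optimality, and Section~\ref{sec:app} contains the applications.

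\section{Background in multiplicity theory}\label{sec:mult}

\subsection{Notation}
All rings are commutative and Noetherian. Let $(R,\m)$ be local of dimension $n$. For an $\m$-primary ideal $I$ and a finitely generated module $M$ we put
\[
e(I;M)=\lim_{a\to\infty} n!\,\ell(M/I^aM)/a^n,\qquad e(I)=e(I;R),\qquad e(R)=e(\m).
\]
We use the standard facts on reductions and multiplicities from \cite[Chapters 8 and 11]{SH}. In particular, $e(I;M)=e(I)\rank M$ over a domain, and in general
\begin{equation}\label{eq:assoc}
e(I)=\sum_{\dim R/\fp=n}\ell(R_\fp)\,e(I;R/\fp).
\end{equation}

The Matlis dual of a module $M$ of finite length is denoted by $M^\vee$. The \emph{type} of $R/I$ is the minimal number of generators of its canonical module $(R/I)^\vee$. We call $I$ a \emph{Gorenstein ideal} if $R/I$ is a Gorenstein ring. For $\m$-primary $I$ this means that $(R/I)^\vee\cong R/I$, or equivalently that $I$ is irreducible.

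\begin{remark}\label{rmk:complete}
Suppose that $R$ contains a field. Choose a coefficient field $k$ of $\widehat R$ and write $\widehat R=k[[y]]/\mathfrak c$, where $y$ is a finite set of variables. On modules of finite length we have $M^\vee=\Hom_k(M,k)$. Passing from $R$ to $\bar k[[y]]/\mathfrak c\,\bar k[[y]]$ is exact, preserves lengths, and commutes with this duality. It therefore preserves dimension, multiplicities, types and regularity. So in our proofs we may assume that $R$ is complete with an algebraically closed coefficient field.
\end{remark}

\subsection{The Frobenius functor}\label{sub:frob}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $P=k[[x_1,\dots,x_n]]$, and let $q$ be a power of $p$. We write $\Phi_q$ for base change along the map $P\to P$, $c\mapsto c^q$. Thus $\Phi_q(M)=P\otimes M$ with $b\otimes cu=c^qb\otimes u$. Since this map is finite free, $\Phi_q$ is exact. For $M$ of finite length we have
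\begin{equation}\label{eq:frob}
\ell(\Phi_q(M))=q^n\ell(M),\qquad \Phi_q(M^\vee)\cong\Phi_q(M)^\vee .
\end{equation}
The first formula follows from the case $M=k$. The second holds because $M^\vee\cong\Ext^n_P(M,P)$, and this Ext module commutes with flat base change.

\subsection{Reduction to prime characteristic}
We need the following approximation result.

\begin{theorem}[{\cite[Lemma 3.1 and Theorem 3.2]{CdJ}}]\label{thm:approx}
Let $Q$ be a local ring, let $\fq$ be a proper ideal, and let $Q^b\xrightarrow{v}Q^a\xrightarrow{u}Q$ be exact. There is an integer $c$ with the following property. If $u'\equiv u$ and $v'\equiv v$ modulo $\fq^c$, and $u'v'=0$, then $\gr_\fq(\coker u')\cong\gr_\fq(\coker u)$ as graded modules.
\end{theorem}

\begin{lemma}\label{lem:modp}
Let $(R,\m)$ be a complete local ring with a coefficient field $k$ of characteristic zero. Let $I,J$ be $\m$-primary ideals and let $\varphi\colon(R/J)^\vee\to R/I$ be $R$-linear. Then there are a local ring $(R',\m')$ of prime characteristic, $\m'$-primary ideals $I',J'$, and an $R'$-linear map $\varphi'\colon (R'/J')^\vee\to R'/I'$ such that:
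\begin{enumerate}
\item $\m',I',J'$ have the same Hilbert--Samuel functions as $\m,I,J$, respectively;
\item $\ell(\im\varphi')=\ell(\im\varphi)$;
\item the type of $R'/I'$ is at most the type of $R/I$.
\end{enumerate}
In particular $\dim R'=\dim R$, and $R'$ is regular if $R$ is.
\end{lemma}

\begin{proof}
Write $R=\coker u$ for an exact sequence $Q^b\xrightarrow{v}Q^a\xrightarrow{u}Q$ over $Q=k[[y]]$. By Artin approximation \cite{Ar}, for every $N$ there are matrices $u',v'$ over the henselization of $k[y]_{(y)}$ with $u'v'=0$ that are congruent to $u,v$ modulo $(y)^N$. Take $N$ so large that $\m^N\subset I\cap J$ and that Theorem~\ref{thm:approx} applies to the preimages in $Q$ of $\m$, $I$ and $J$. Replacing $R$ by $\coker u'$ then changes neither the three Hilbert--Samuel functions nor the data $R/I$, $R/J$, $\varphi$. The entries of $u'$ lie in an \'etale neighbourhood of the origin. So we may assume that $\m,I,J$ come from ideals of a finitely generated $k$-algebra.

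Descend these data to a finitely generated subring $\Lambda\subset k$. We obtain a finitely generated $\Lambda$-algebra $C$, ideals $\mathcal I,\mathcal J\subset\mathcal M$ with $C/\mathcal M=\Lambda$ and $\mathcal M^N\subset\mathcal I\cap\mathcal J$, and a $C$-linear map
\[
\varphi_\Lambda\colon\Hom_\Lambda(C/\mathcal J,\Lambda)\to C/\mathcal I .
\]
Let $t$ be the type of $R/I$. After enlarging $\Lambda$, we may assume that $\Hom_\Lambda(C/\mathcal I,\Lambda)$ is generated by $t$ elements over $C$. By generic freeness we may also assume that $\coker\varphi_\Lambda$ and the associated graded rings of $\mathcal M,\mathcal I,\mathcal J$ are flat over $\Lambda$. Then the quotients of $C$ by all powers of these three ideals are finite projective $\Lambda$-modules. Their fibres have constant length, and their $\Lambda$-duals commute with base change.

Now take the fibre of $C$ over a maximal ideal of $\Lambda$, whose residue field is finite, and localize it at the image of $\mathcal M$. This ring $R'$ has the required properties.
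\end{proof}

\section{Background on free resolutions}\label{sec:res}

In this section $(P,\n,k)$ is a regular local ring of dimension $n\ge2$, and lengths and duals are taken over $P$. The following description of maps out of a dual module is standard.

\begin{lemma}\label{lem:homtor}
If $N$ has finite length, then $\Hom_P(N^\vee,M)\cong\Tor_n^P(N,M)$ for every $P$-module $M$.
\end{lemma}

\begin{proof}
Let $0\to F_n\xrightarrow{d_n}F_{n-1}\to\dots\to F_0$ be a minimal free resolution of $N$. Then $N^\vee\cong\Ext^n_P(N,P)=\coker d_n^*$. Hence both modules are the kernel of $d_n\otimes M$.
\end{proof}

The next result says that such maps are small when $M$ and $N$ are quotients by powers of ideals. Studying Tor modules of powers through Rees algebras is a well-known method; see Kodiyalam \cite{Ko}.

\begin{proposition}\label{prop:small}
Let $S$ and $S'$ be module-finite local $P$-algebras of depth at least two. Let $\fa\subset S$ and $\fb\subset S'$ be proper ideals of finite colength. There is a constant $C$ such that, for all $a,b\ge1$, every $P$-linear map
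\[
\theta\colon (S'/\fb^b)^\vee\longrightarrow S/\fa^a
\]
satisfies $\ell(\im\theta)\le Ca^{n-1}$.
\end{proposition}

\begin{proof}
We first show that a fixed power of $\n$ kills all such maps. By the Auslander--Buchsbaum formula, $S$ and $S'$ have projective dimension at most $n-2$ over $P$. Thus $\Tor_n^P(S',-)=0$ and $\Tor^P_{n-1}(-,S)=0$. Lemma~\ref{lem:homtor} and two connecting homomorphisms give injections
\begin{equation}\label{eq:inj}
\Hom_P\big((S'/\fb^b)^\vee,S/\fa^a\big)\hookrightarrow\Tor^P_{n-1}(\fb^b,S/\fa^a)\hookrightarrow\Tor^P_{n-2}(\fb^b,\fa^a).
\end{equation}
Let $\mathcal R=\bigoplus_{a\ge0}\fa^a$ and $\mathcal R'=\bigoplus_{b\ge0}\fb^b$ be the Rees algebras, and put
\[
H=\Tor^P_{n-2}(\mathcal R',\mathcal R)=\bigoplus_{a,b\ge 0}\Tor^P_{n-2}(\fb^b,\fa^a).
\]
Write $\mathcal R'$ as a quotient of a polynomial ring $P[z]$ in finitely many variables. Choose a resolution $\mathbb G$ of $\mathcal R'$ by finitely generated free $P[z]$-modules. It is also a free resolution over $P$, so $H=H_{n-2}(\mathbb G\otimes_P\mathcal R)$ is a finitely generated module over the Noetherian ring $\mathcal R[z]$. Its $\n$-power torsion submodule is therefore killed by some $\n^c$. The left-hand module in \eqref{eq:inj} has finite length, so it maps into this submodule. Hence $\n^c\theta=0$, with $c$ independent of $a$, $b$ and $\theta$.

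It follows that
\[
\ell(\im\theta)\le\ell\big(\Hom_P(P/\n^c,S/\fa^a)\big)\le\ell(P/\n^c)\,\ell\big(\Hom_P(k,S/\fa^a)\big).
\]
By Lemma~\ref{lem:homtor} again, $\Hom_P(k,S/\fa^a)\cong\Tor_n^P(k,S/\fa^a)$, and this embeds in $\Tor^P_{n-1}(k,\fa^a)$. The sum of the latter modules over $a$ is a Koszul homology module of $\mathcal R$ on generators of $\n$. So it is a finitely generated graded module over $\mathcal R/\n\mathcal R$. Choose $j$ with $\fa^j\subset\n S$. Since $\dim S\le n$, we have
\[
\ell(\fa^a/\n\fa^a)\le\ell(\fa^a/\fa^{a+j})=O(a^{n-1}).
\]
Therefore $\ell(\Tor^P_{n-1}(k,\fa^a))=O(a^{n-1})$, and the proposition follows.
\end{proof}

\section{Multiplicities of Gorenstein ideals}\label{sec:main}

\begin{definition}
Let $(R,\m)$ be a local ring of dimension $n$. The \emph{Lech defect} of an $\m$-primary ideal $I$ is
\[
\delta(I)=\ell(R/I)-\frac{e(I)}{n!\,e(R)}.
\]
\end{definition}

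We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(R,\m)$ be a local ring of dimension $n\ge2$ containing a field, and let $I$ and $J$ be $\m$-primary ideals.
\begin{enumerate}
\item Every $R$-linear map $\varphi\colon(R/J)^\vee\to R/I$ satisfies
\[
\ell(\im\varphi)\le\delta(I)+\delta(J).
\]
\item If $I$ is a Gorenstein ideal, then
\[
e(I)\le\frac{n!}{2}\,e(R)\,\ell(R/I).
\]
\end{enumerate}
\end{theorem}

We first compare the statement with what the classical structure theorems give.

\begin{remark}\label{rmk:low}
Let $R$ be regular and let $I$ be an $\m$-primary Gorenstein ideal.
\begin{enumerate}
\item For $n=1$ we have $e(I)=\ell(R/I)$, so the hypothesis $n\ge2$ is necessary.
\item For $n=2$ the ideal $I$ is a complete intersection by Serre's theorem, and part (2) is an equality.
\item For $n=3$ the Pfaffian structure gives $\ell(R/I^2)=4\ell(R/I)$, because the conormal module of the generic Pfaffian ideal is Cohen--Macaulay \cite{He}. Applying \eqref{eq:lech} to $I^2$ yields $e(I)\le3\ell(R/I)$, which is part (2).
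\item For $n=4$ the corresponding formula $\ell(R/I^2)=5\ell(R/I)$ is false; see Example~\ref{ex:GN}.
\end{enumerate}
\end{remark}

The proof uses the following construction of large quotients of Frobenius pullbacks.

\begin{lemma}\label{lem:large}
Let $(R,\m)$ be a complete local ring of dimension $n\ge2$ with an algebraically closed coefficient field $k$ of characteristic $p>0$. Let $x_1,\dots,x_n$ generate a reduction of $\m$, and put $P=k[[x_1,\dots,x_n]]\subset R$. Let $I$ be an $\m$-primary ideal.

Then there are a module-finite local $P$-algebra $S$ of depth at least two and a proper ideal $\fa\subset S$ of finite colength with the following property. For each power $q$ of $p$ there is a $P$-linear map
\[
\psi_q\colon\Phi_q(R/I)\longrightarrow S/\fa^q\qquad\text{with}\qquad\ell(\ker\psi_q)\le q^n\delta(I).
\]
\end{lemma}

\begin{proof}
All local rings in this proof are finite over $P$ and have residue field $k$, so all lengths are dimensions over $k$. For a prime $\fp$ with $\dim R/\fp=n$ we have
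\[
e(\m;R/\fp)=e((x_1,\dots,x_n);R/\fp)=\rank_P(R/\fp).
\]
Comparing \eqref{eq:assoc} for $I$ and for $\m$, we find such a prime for which $D=R/\fp$ satisfies
\begin{equation}\label{eq:ratio}
\frac{e(I;D)}{\rank_PD}\ge\frac{e(I)}{e(R)}.
\end{equation}
Let $S$ be the normalization of the complete local domain $D$. It is local and finite over $P$. It has depth at least two, being normal of dimension $n\ge2$. Put $\fa=IS$. Then $e(\fa)=e(I;D)$ and $\rank_PS=\rank_PD$.

Write $\bar r$ for the image in $S$ of $r\in R$. The formula $b\otimes r\mapsto b\,\bar r^{\,q}$ defines a homomorphism of $P$-algebras $\Phi_q(R)\to S$. It sends $\Phi_q(I)$ into $\fa^q$, so it induces a map $\psi_q\colon\Phi_q(R/I)\to S/\fa^q$. Let $T$ be the image of $\Phi_q(R)$ in $S$, and put $\fq=\fa^q\cap T$. Then $T$ is a local domain with $P\subset T\subset S$, and $\im\psi_q\cong T/\fq$.

We apply Lech's inequality \eqref{eq:lech} in the ring $T$. Since $e(T)\le e((x_1,\dots,x_n)T)=\rank_PT$, it gives
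\[
e(\fq;T)\le n!\,(\rank_PT)\,\ell(T/\fq).
\]
On the other hand $\fq S\subset\fa^q$, so
\[
(\rank_TS)\,e(\fq;T)=e(\fq S)\ge e(\fa^q)=q^ne(I;D).
\]
We have $(\rank_PT)(\rank_TS)=\rank_PD$. Together with \eqref{eq:ratio}, the last two inequalities show that
\[
\ell(\im\psi_q)\ge\frac{q^ne(I;D)}{n!\rank_PD}\ge\frac{q^ne(I)}{n!\,e(R)}.
\]
The source of $\psi_q$ has length $q^n\ell(R/I)$ by \eqref{eq:frob}. This gives the bound on the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with part (1). By Remark~\ref{rmk:complete} and Lemma~\ref{lem:modp} we may assume that $R$ has characteristic $p>0$. By Remark~\ref{rmk:complete} again, we may assume that it is complete with an algebraically closed coefficient field. Then $\m$ has a reduction with $n$ generators, and we fix $P\subset R$ as in Lemma~\ref{lem:large}. Duals over $R$ and over $P$ agree, since both are $k$-linear duals.

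Lemma~\ref{lem:large}, applied to $I$ and to $J$, gives maps
\[
\psi_q\colon\Phi_q(R/I)\to S/\fa^q,\qquad\psi'_q\colon\Phi_q(R/J)\to S'/\fb^q,
\]
where $S,S',\fa,\fb$ do not depend on $q$. Using \eqref{eq:frob}, we form the composite
\[
\theta_q\colon\ (S'/\fb^q)^\vee\xrightarrow{\ (\psi'_q)^\vee\ }\Phi_q(R/J)^\vee\cong\Phi_q\big((R/J)^\vee\big)\xrightarrow{\ \Phi_q(\varphi)\ }\Phi_q(R/I)\xrightarrow{\ \psi_q\ }S/\fa^q .
\]
The image of $\Phi_q(\varphi)$ has length $q^n\ell(\im\varphi)$. The cokernel of $(\psi'_q)^\vee$ is dual to $\ker\psi'_q$, so it has length at most $q^n\delta(J)$. The kernel of $\psi_q$ has length at most $q^n\delta(I)$. Hence
\[
\ell(\im\theta_q)\ge q^n\big(\ell(\im\varphi)-\delta(I)-\delta(J)\big).
\]
By Proposition~\ref{prop:small}, the left-hand side is at most $Cq^{n-1}$ with $C$ independent of $q$. Dividing by $q^n$ and letting $q\to\infty$ proves (1).

For part (2), take $J=I$ and let $\varphi$ be an isomorphism. Part (1) reads $\ell(R/I)\le2\delta(I)$, which is the stated inequality.
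\end{proof}

In dimension two the theorem gives the best constant for each individual ring.

\begin{corollary}
Let $(R,\m)$ be a two-dimensional local ring containing a field. The maximum of $e(I)/\ell(R/I)$ over all $\m$-primary Gorenstein ideals $I$ is $e(R)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}(2), and $I=\m$ attains it.
\end{proof}

\begin{remark}\label{rmk:limits}
\leavevmode
\begin{enumerate}
\item It is essential to use the Frobenius of $P$. When $R$ is singular its own Frobenius is not flat, and $R/I^{[q]}$ need not be Gorenstein.
\item Our proof does not cover rings that contain no field. Proposition~\ref{prop:small} holds in mixed characteristic, but we have no substitute for Lemma~\ref{lem:large} there.
\end{enumerate}
\end{remark}

\section{Multiplicities of ideals of given type}\label{sec:type}

When $R/I$ has type greater than one, there need not be a map $(R/I)^\vee\to R/I$ with large image. For regular rings a different argument applies.

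\begin{theorem}\label{thm:type}
Let $(R,\m)$ be a regular local ring of dimension $n\ge2$ containing a field. If $I$ is $\m$-primary and $R/I$ has type at most $t$, then
\[
\ell(R/I)\ge\Big(1+t^{-1/(n-1)}\Big)\frac{e(I)}{n!}.
\]
\end{theorem}

We need an inequality for colengths of products. It is a form of the dual Brunn--Minkowski inequality of Lutwak \cite{Lu}, and we include the short proof.

\begin{lemma}\label{lem:BM}
Let $P=k[[x_1,\dots,x_n]]$. Let $L\subset P^t$ be a submodule and $J\subset P$ an ideal, both of finite colength. Then
\[
\ell(P^t/JL)^{1/n}\le\ell(P^t/L)^{1/n}+\big(t\,\ell(P/J)\big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Order the monomials of $P^t$ by degree, then lexicographically, then by the index of the basis vector. Order the monomials of $P$ in the same way, and let the initial term of an element be its least term. Passing to initial submodules preserves colengths, and $\mathrm{in}(J)\,\mathrm{in}(L)\subset\mathrm{in}(JL)$. So we may assume that $J$ is a monomial ideal and that $L=L_1\oplus\dots\oplus L_t$ with monomial ideals $L_i$.

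For a monomial ideal $K$ of finite colength put $\Gamma(K)=\bigcup_{x^\alpha\in K}(\alpha+\mathbb R^n_{\ge0})$. Its complement in $\mathbb R^n_{\ge0}$ is a union of $\ell(P/K)$ half-open unit cubes. Let $\Sigma$ be the set of unit vectors in $\mathbb R^n_{\ge0}$, and define
\[
\rho_K(u)=\min\{s\ge0: su\in\Gamma(K)\}\qquad(u\in\Sigma).
\]
Integration in polar coordinates gives $\ell(P/K)=\frac1n\int_\Sigma\rho_K^n$. Since $\Gamma(J)+\Gamma(L_i)\subset\Gamma(JL_i)$, we have $\rho_{JL_i}\le\rho_J+\rho_{L_i}$. The lemma now follows from the triangle inequality for the $L^n$-norm on the disjoint union of $t$ copies of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
By Remark~\ref{rmk:complete} and Lemma~\ref{lem:modp} (with $J=I$ and $\varphi=0$), we may assume that $R=P$ is as in Subsection~\ref{sub:frob}. Put $\lambda=\ell(P/I)$ and $v=e(I)/n!$. Then $\lambda\ge v$ by \eqref{eq:lech}.

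Let $E$ be the injective hull of $k$. Since $\Phi_q(P/I)=P/I^{[q]}$, formula \eqref{eq:frob} shows that $(0:_EI^{[q]})\cong\Phi_q((P/I)^\vee)$. This module has length $q^n\lambda$ and is generated by $t$ elements. Fix a surjection $\pi\colon P^t\to(0:_EI^{[q]})$. For $0\le a\le q$ we have $I^{[q]}\subset I^a$, and we put $L_a=\pi^{-1}(0:_EI^a)$. Then
\[
\ell(P^t/L_a)=q^n\lambda-\ell(P/I^a).
\]
For $0\le r\le q$ we have $I^rL_q\subset L_{q-r}$. So Lemma~\ref{lem:BM} gives
\[
q^n\lambda-\ell(P/I^{q-r})\le\Big(\big(q^n\lambda-\ell(P/I^q)\big)^{1/n}+\big(t\,\ell(P/I^r)\big)^{1/n}\Big)^n .
\]
Fix $0<s<1$, take $r=\lfloor sq\rfloor$, divide by $q^n$, and let $q\to\infty$. We obtain
\[
\lambda-(1-s)^nv\le\Big((\lambda-v)^{1/n}+s\,(tv)^{1/n}\Big)^n .
\]
Both sides are polynomials in $s$ with value $\lambda-v$ at $s=0$. Comparing their derivatives at $s=0$ gives
\[
v\le(\lambda-v)^{(n-1)/n}(tv)^{1/n}.
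\]
Hence $(\lambda-v)^{n-1}\ge v^{n-1}/t$, that is, $\lambda\ge(1+t^{-1/(n-1)})v$.
\end{proof}

\section{Examples of ideals of large multiplicity}\label{sec:ex}

In this section we show that the constants are optimal. Throughout, $k$ is a field of characteristic zero and $P=k[[x_1,\dots,x_n]]$ has maximal ideal $\n$. We start in codimension four.

\begin{example}\label{ex:GN}
Let $n=4$ and $r\ge2$. Let $I_r$ be generated by the submaximal minors of an $r\times r$ matrix of general linear forms. By Gulliksen and Neg{\aa}rd \cite{GN}, this is an $\n$-primary Gorenstein ideal whose graded resolution has the form
\[
0\to P(-2r)\to P(-r-1)^{r^2}\to P(-r)^{2r^2-2}\to P(-r+1)^{r^2}\to P .
\]
Hence $\ell(P/I_r)=r^2(r^2-1)/12$. The ideal is generated in degree $r-1$, so $e(I_r)=(r-1)^4$. Thus
\[
\frac{e(I_r)}{\ell(P/I_r)}=\frac{12(r-1)^3}{r^2(r+1)}\longrightarrow 12=\frac{4!}{2}.
\]
For $r=3$ we get an Artinian reduction of the determinantal example with nine generators in \cite{CLW}. Its ratio is $8/3$, and $\ell(P/I_3^2)\ge\ell(P/\n^4)=35>5\,\ell(P/I_3)$.
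\end{example}

\begin{example}\label{ex:compressed}
Fix $n\ge2$ and $t\ge1$. Put $\tau=t^{-1/(n-1)}$ and $N_j=\binom{j+n-1}{n-1}$. For every large $s$ there is a homogeneous $\n$-primary ideal $I$ such that $P/I$ has type $t$, socle degree $s$, and Hilbert function
\[
h_j=\min\{N_j,\ tN_{s-j}\}\qquad(0\le j\le s).
\]
These are the compressed level algebras of \cite{Ia,FL}.

Let $a$ be the least $j$ with $N_j>tN_{s-j}$. Then $I\subset\n^a$, so $e(I)\ge a^n$. As $s\to\infty$ we have $(s-a)/a\to\tau$. Since $t\tau^n=\tau$, it follows that
\[
\ell(P/I)=\binom{a-1+n}{n}+t\binom{s-a+n}{n}=(1+\tau+o(1))\frac{a^n}{n!}.
\]
So the constant in Theorem~\ref{thm:type} cannot be improved. The case $t=1$ shows the same for Theorem~\ref{thm:main}(2).
\end{example}

\begin{example}\label{ex:singular}
Let $I\subset P$ be an $\n$-primary Gorenstein ideal and let $m\ge1$. Put $R=P[z]/(z^m)$ and $I'=IR+(z)$. Then $e(R)=m$, $R/I'\cong P/I$, and $e(I')=m\,e(I)$ by \eqref{eq:assoc}. Together with Example~\ref{ex:compressed}, this shows that Theorem~\ref{thm:main}(2) is optimal among rings of any given dimension $n\ge2$ and any given multiplicity.
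\end{example}

\section{Doublings and links}\label{sec:app}

\subsection{Gorenstein covers}
By a \emph{Gorenstein cover} of an Artinian local ring $B$ we mean an Artinian Gorenstein local ring that contains a field and maps onto $B$. Its embedding dimension is not restricted. If $B$ contains a field, the doubling $B\ltimes B^\vee$ is a cover of length $2\ell(B)$. The problem of finding the shortest cover is studied in \cite{An,An2}; the second paper treats quotients by powers of the maximal ideal. We obtain a general lower bound.

\begin{corollary}\label{cor:cover}
Let $(R,\m)$ be a local ring of dimension $n\ge2$ containing a field, and let $J$ be $\m$-primary. Every Gorenstein cover $A$ of $R/J$ satisfies
\[
\ell(A)\ge\frac{2\,e(J)}{n!\,e(R)}.
\]
If $R$ is regular, then the shortest Gorenstein cover of $R/J^a$ has length $(2-o(1))\,\ell(R/J^a)$ as $a\to\infty$. So the doubling is asymptotically optimal.
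\end{corollary}

\begin{proof}
The fibre product $R'=R\times_{R/J}A$ is a Noetherian local ring containing a field. The projection $R'\to R$ is surjective and its kernel has finite length. Hence $\dim R'=n$ and $e(R')=e(R)$. The ideal $I=J\times0$ has image $J$ in $R$, so $e(I)=e(J)$, and $R'/I\cong A$. Theorem~\ref{thm:main}(2) gives the inequality. The last assertion follows because $e(J^a)/(n!\,\ell(R/J^a))\to1$.
\end{proof}

\subsection{Links of Gorenstein ideals}
We finish with Gorenstein ideals that need not be $\m$-primary.

\begin{corollary}\label{cor:link}
Let $(R,\m)$ be a regular local ring containing a field, with infinite residue field. Let $I$ be a Gorenstein ideal of codimension $c\ge2$. Then $I$ contains a regular sequence $f=f_1,\dots,f_c$ with
\[
e(R/(f))\le\frac{c!}{2}\,e(R/I).
\]
In particular, if $c=4$ and $I$ is not a complete intersection, then $I$ is directly linked to an ideal $J$ with at most five generators and $e(R/J)\le11\,e(R/I)$.
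\end{corollary}

\begin{proof}
Let $d=\dim R/I$. Choose $x=x_1,\dots,x_d$ in $\m$ whose images generate a minimal reduction of the maximal ideal of $R/I$. These elements are part of a regular system of parameters of $R$, so $\bar R=R/(x)$ is regular of dimension $c$. The ideal $\bar I=I\bar R$ is Gorenstein of colength $e(R/I)$.

Choose $f_1,\dots,f_c\in I$ whose images generate a reduction of $\bar I$. Then $x,f$ is a system of parameters of $R$, so $f$ is a regular sequence. By Theorem~\ref{thm:main}(2),
\[
e(R/(f))\le\ell(R/(x,f))=e(\bar I)\le\frac{c!}{2}\,e(R/I).
\]
Finally put $J=(f):I$. Then $J/(f)\cong\omega_{R/I}\cong R/I$. So $J$ is generated by $c+1$ elements, and $e(R/J)=e(R/(f))-e(R/I)$.
\end{proof}

\begin{remark}
Every complete intersection of codimension four inside the ideal $I_r$ of Example~\ref{ex:GN} has colength at least $e(I_r)$. Hence the constant $11$ is also optimal.
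\end{remark}

\end{document}
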